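\documentclass[12pt,notitlepage]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}

\title{Rich Lines in General Position over Fields of Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amirkhanyan, Bush, Croot and Pryby proved that an $n\times n$ real grid has at most $n^\varepsilon$ lines in general position that each contain $n^{1-\delta}$ of its points, if $\delta$ is small in terms of $\varepsilon$. We extend this theorem to every field of a fixed characteristic $p$, with finite subfields as the only obstruction. We show that one may take $\delta=c\varepsilon^3$, and that this is best possible up to the value of $c$. More generally, the number of $\alpha n$-rich lines in general position is at most $\exp(O((\log n)^{2/3}(\log 1/\alpha)^{1/3}))$ for all $\alpha\le 1/2$. In a field of order $q=p^N$ with $N$ prime, these bounds hold throughout the range $n\le q^{1-\eta}$.
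\end{abstract}

\maketitle

\section{Introduction}

Call a line \emph{$k$-rich} in a grid $A\times A$ if it contains at least $k$ points of the grid. By the Szemer\'edi--Trotter theorem, a real $n\times n$ grid has $O(n^{1+3\delta})$ lines that are $n^{1-\delta}$-rich. Far fewer of them can be in \emph{general position}, with no two parallel and no three concurrent. Following Borenstein and Croot \cite{BC}, Amirkhanyan, Bush, Croot and Pryby \cite{ABCP} showed that at most $n^\eps$ can, once $\delta$ is small in terms of $\eps$. Murphy \cite{Mu} showed that $\delta=\exp(-O(1/\eps))$ suffices, over $\mathbb C$ and also over prime fields.

We prove the theorem in every field of positive characteristic, with the optimal dependence of $\delta$ on $\eps$. A hypothesis on subfields is needed: for a finite field $K$, the lines $y=ax+a^2$ with $a\in K$ are in general position and $|K|$-rich in $K\times K$.

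\begin{theorem}\label{thm:main}
For every prime $p$ and $\eta>0$ there is $c>0$ such that the following holds for $0<\eps\le1$, $\delta=c\eps^3$, and all sufficiently large $n$.

Let $F$ be a field of characteristic $p$ with no subfield of size between $n^{\eps/2}$ and $n^{1+\eta}$, and let $A\subseteq F$ have size $n$. Then any $n^\eps$ lines that are $n^{1-\delta}$-rich in $A\times A$ include two parallel lines or three concurrent lines.
\end{theorem}

For large $n$, the hypothesis always holds in $\F_p(t)$ and $\F_p((t))$. It holds in $\F_{p^N}$, with $N$ prime, whenever $n^{1+\eta}<p^N$.

We deduce Theorem \ref{thm:main} from a structure theorem that assumes nothing about subfields or the position of the lines. A \emph{star family} is a set of concurrent lines. For a subfield $K$, a \emph{$K$-family} is a set of lines whose slopes lie in one coset of $K^*$.

\begin{theorem}\label{thm:structure}
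For every prime $p$ and $\eta>0$ there is $C>0$ such that the following holds.

Let $F$ be a field of characteristic $p$, let $A\subseteq F$ have size $n\ge2$, let $0<\alpha\le1/2$, and put
\[ Q=\exp\bigl(C(\log n)^{2/3}(\log 1/\alpha)^{1/3}\bigr). \]
Every finite set $L$ of lines that are $\alpha n$-rich in $A\times A$ has a subset of size at least $|L|/Q$ that is a parallel family, a star family, or a $K$-family for a subfield $K$ with $|K|\le n^{1+\eta}$.
\end{theorem}

The exponents cannot be improved, even in fields whose only proper subfield is $\F_p$.

\begin{theorem}\label{thm:sharp}
For every prime $p$ there is $c>0$ such that, for $0<\eps<c$, each of the following occurs in $n\times n$ grids with $n$ arbitrarily large, over fields $\F_{p^N}$ with $N$ prime and $p^N>n^2$:
\begin{enumerate}
\item[(i)] $n^\eps$ lines in general position are $n^{1-\eps^3/c}$-rich;
\item[(ii)] $\exp(c(\log n)^{2/3})$ lines in general position are $n/5$-rich.
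\end{enumerate}
\end{theorem}

Fixed $\alpha$ is the setting of Solymosi's conjecture \cite{El} that boundedly many rich lines can be in general position. Murphy \cite{Mu} disproved it. Over $\mathbb C$ and large prime fields, he placed the logarithm of the maximum between constant multiples of $\sqrt{\log n/\log\log n}$ and $\log n/\log\log n$. His upper bound comes from repeatedly composing the set of lines with itself, and each round squares $\alpha$. We instead follow a random walk along the lines, and use the polynomial Freiman--Ruzsa theorem to find a subspace that the slopes almost preserve. Our constants depend on $p$, so we obtain no new bound in characteristic zero or over prime fields.

Sections 2 and 3 collect the quoted results and some facts about subspaces. Section 4 treats random variables whose doubling is only moderately small. In Section 5 we show that rich lines force $A$ to contain dense pieces of subspaces, and in Section 6 we transport these subspaces along the lines. Theorem \ref{thm:structure} is proved in Section 7, Theorem \ref{thm:main} in Section 8, and Theorem \ref{thm:sharp} in Section 9. Section 10 gives two applications.

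\section{Major Tools}

Throughout, $F$ is a field of characteristic $p$. Logarithms, entropies $\HH$ and mutual informations $\II$ are to base $p$, and random variables take finitely many values. A \emph{subspace} is a finite subgroup of an $\F_p$-vector space, so that $\dim U=\log|U|$.

The variables in the next three theorems take values in an $\F_p$-vector space. The \emph{Ruzsa distance} is $d[X;Y]=\HH(X'-Y')-\frac12\HH(X)-\frac12\HH(Y)$, where $X',Y'$ are independent copies of $X,Y$.

\begin{theorem}[Gowers--Green--Manners--Tao {\cite[Theorem 1.3]{GGMT2}}]\label{thm:pfr}
For any $X,Y$ there is a subspace $U$ with
\[ \HH(X\bmod U)+\bigl(\dim U-\HH(X\mid X\bmod U)\bigr)\ll_p d[X;Y]. \]
\end{theorem}

Both terms on the left are nonnegative. Their sum is twice the Ruzsa distance from $X$ to the uniform distribution on $U$.

\begin{theorem}[Entropic Balog--Szemer\'edi--Gowers {\cite{Tao}, \cite[Lemma A.2]{GGMT1}}]\label{thm:bsg}
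If $Z=X+Y$, then
\[ \E_z\, d[(X\mid Z=z);(Y\mid Z=z)]\le 3\II(X;Y)+2\HH(Z)-\HH(X)-\HH(Y). \]
\end{theorem}

\begin{theorem}[Kaimanovich--Vershik \cite{KV}]\label{thm:kv}
If $X,Y,Z$ are independent, then
\[ \HH(X+Y+Z)-\HH(X+Y)\le\HH(Y+Z)-\HH(Y). \]
\end{theorem}

The last tool is needed only for Theorem \ref{thm:sharp}.

\begin{theorem}[Serre \cite{Se}]\label{thm:serre}
There are smooth, projective, absolutely irreducible curves over $\F_p$ of arbitrarily large genus $\gamma$ with $\gg_p\gamma$ rational points.
\end{theorem}

\section{Preliminary Definitions and Facts}

\subsection{Almost Invariant Subspaces}

Subfields enter through the following lemma. Its proof is a closure argument of a kind familiar from sum-product theory; compare Bourgain \cite{Bo}.

\begin{lemma}\label{lem:field}
Let $q\ge2$ be an integer and $W\subseteq F$ a subspace with $|W|\ge2q$. Let $\Lambda\subseteq F^*$ be a finite set with $|\Lambda|\ge q^9$ and $|W+\lambda W|\le q|W|$ for all $\lambda\in\Lambda$. Then $\Lambda$ lies in a subfield of size at most $q^{14}|W|$.
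\end{lemma}

\begin{proof}
Each $W_\lambda=\{w\in W:\lambda w\in W\}$ has index at most $q$ in $W$, and so has at least $|W|/2q$ nonzero elements. Hence there are $x_0\ne0$ and $\Lambda_0\subseteq\Lambda$ with $|\Lambda_0|=q^7$ and $\Lambda_0x_0\subseteq W$. For $x\in F$, let $\nu(x)$ be the largest number of $\lambda\in\Lambda_0$ for which $\lambda x$ lies in a single coset of $W$, and let $S=\{x:\nu(x)\ge2q\}$. Then $0\in S$ and $S+x_0=S$. Each $x\in S$ has $(\lambda-\lambda')x\in W$ for some distinct $\lambda,\lambda'\in\Lambda_0$, so $|S|\le q^{14}|W|$.

Let $x\in S$, with $\lambda_1x,\dots,\lambda_{2q}x$ in one coset of $W$. For each $\lambda\in\Lambda_0$, Cauchy--Schwarz gives $(\lambda_i-\lambda_j)x\in W_\lambda$ for a proportion at least $1/2q$ of the pairs $i\ne j$. So some $\xi=\lambda_i-\lambda_j\ne0$ has $\lambda x\in\xi^{-1}W$ for at least $q^6/2$ elements $\lambda\in\Lambda_0$. Since $|W+\xi^{-1}W|=|W+\xi W|\le q^2|W|$, we get $\nu(x)\ge q^4/2\ge2q^2$. Therefore $\nu(\mu x)\ge\nu(x)/q\ge 2q$ for every $\mu\in\Lambda$, which shows that $\mu S=S$.

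The group $\{y:S+y=S\}$ is thus a subset of $S$ that contains $x_0$ and is stable under multiplication by $\Lambda$. So the ring $\F_p[\Lambda]$ has at most $|S|$ elements, and it is a field.
\end{proof}

\subsection{Flags and Barycenters}

We shall need to average subspaces. Given $\F_p$-independent elements $e_1,\dots,e_r\in F$ and weights $w_i\ge0$, the associated \emph{flag} $W$ is the family of subspaces
\[ W(s)=\operatorname{span}\{e_i:w_i\ge s\},\qquad s>0. \]
A subspace is regarded as a flag with weights $1$. Two chains of subspaces always have a common adapted basis, so any two flags $W,W'$ can be written with the same $e_i$. Define
\[ \langle W,W'\rangle=\iint\dim\bigl(W(s)\cap W'(s')\bigr)\,ds\,ds'=\sum_iw_iw_i',\qquad |W|=\int\dim W(s)\,ds=\sum_iw_i, \]
and put $\|W\|^2=\langle W,W\rangle$ and $\rho(W,W')^2=\|W\|^2+\|W'\|^2-2\langle W,W'\rangle=\sum_i(w_i-w_i')^2$. For $\lambda\in F^*$, the flag $\lambda W$ has subspaces $\lambda W(s)$, and this action preserves all these quantities.

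The flags form a space of nonpositive curvature; see Cornut \cite{Co}. The next two lemmas are largely standard for such spaces \cite{St}, and we prove the forms we need.

\begin{lemma}\label{lem:cat}
For fixed $e_i$ and a fixed flag $P$, the product $\langle W,P\rangle$ is a concave function of the weights of $W$. The function $\rho$ is a metric, and
\begin{equation}\label{eq:quad}
\langle P,W\rangle-\langle P,W'\rangle-\langle P',W\rangle+\langle P',W'\rangle\le\rho(P,P')\,\rho(W,W').
\end{equation}
In particular, $|\langle P,W\rangle-\langle P',W\rangle|\le\|W\|\,\rho(P,P')$.
\end{lemma}

\begin{proof}
The set function $I\mapsto\int\dim(\operatorname{span}\{e_i:i\in I\}\cap P(s))\,ds$ is supermodular. Its Lov\'asz extension is $\langle W,P\rangle$, which is therefore concave \cite{Lo}. So if $V^\tau$ has weights $(1-\tau)v_i+\tau v_i'$ in a common basis for flags $V,V'$, then
\begin{equation}\label{eq:cn}
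\rho(V^\tau,P)^2\le(1-\tau)\rho(V,P)^2+\tau\rho(V',P)^2-\tau(1-\tau)\rho(V,V')^2.
\end{equation}
The left side is nonnegative, so $\rho(V,V')^2\le\rho(V,P)^2/\tau+\rho(V',P)^2/(1-\tau)$. Optimizing $\tau$ gives the triangle inequality. Now take $V=P'$ and $V'=W$, and apply \eqref{eq:cn} to both terms on the right of $\rho(P,W')^2\le\rho(P,V^\tau)^2/\tau+\rho(W',V^\tau)^2/(1-\tau)$. This gives
\[ \rho(P,W')^2+\rho(P',W)^2-\rho(P,W)^2-\rho(P',W')^2\le\tfrac{1-\tau}{\tau}\rho(P,P')^2+\tfrac{\tau}{1-\tau}\rho(W,W')^2, \]
and optimizing $\tau$ gives \eqref{eq:quad}. The last claim is the case $W'=0$.
\end{proof}

For a random flag $P$ and $a\ge0$, put
\[ J_a(W)=\E\langle W,P\rangle-a|W|-\tfrac12\|W\|^2,\qquad m_a(P)=\max_WJ_a(W). \]
The maximum is attained, because $J_a$ does not decrease when $W$ is intersected with the span of all subspaces occurring in $P$. Let $b_a(P)$ be a maximizer. We call $b_0(P)$ the \emph{barycenter} of $P$.

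\begin{lemma}\label{lem:bar}
Let $P$ have weights at most $1$, and write $b=b_a(P)$.
\begin{enumerate}
\item[(i)] For every $W$ we have $J_a(W)\le m_a(P)-\frac12\rho(W,b)^2$. Also $2m_a(P)=\|b\|^2\le\E\|P\|^2$, and $b$ has weights at most $1$.
\item[(ii)] The barycenter $B$ satisfies $\E\langle W,P\rangle\le\langle W,B\rangle$ for every $W$, and $\E\rho(P,B)^2=\E\|P\|^2-\|B\|^2$. If $a>0$, then $\dim B(a)\ge2m_a(P)$.
\item[(iii)] For jointly distributed $P,P'$ we have $\rho(b_a(P),b_a(P'))\le\E\rho(P,P')$.
\item[(iv)] Suppose that $\|P\|^2\le\Delta$ always. Let $\widehat W$ be the maximizer for the empirical distribution of $l$ independent samples of $P$. Then $\E J_a(\widehat W)\ge m_a(P)-2\Delta/l$ and $\E\rho(\widehat W,b)^2\le4\Delta/l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By concavity, the value of $J_a$ at parameter $\tau$ on the segment from $b$ to $W$ is at least $(1-\tau)m_a(P)+\tau J_a(W)+\frac12\tau(1-\tau)\rho(W,b)^2$. It is also at most $m_a(P)$, and letting $\tau\to0$ gives the first claim. Rescaling the weights of $b$ shows that $\E\langle b,P\rangle-a|b|=\|b\|^2$, which gives the second. Finally, $\frac12\|W\|^2=\int s\dim W(s)\,ds$, so nonzero subspaces $W(s)$ with $s>1$ contribute negatively to $J_a(W)$.

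(ii) The first two claims follow by expanding (i) with $a=0$ and using $\E\langle B,P\rangle=\|B\|^2$. If $B$ has weights $\beta_i$, then the first claim gives $J_a(W)\le\frac12\sum_i\max(\beta_i-a,0)^2\le\frac12\dim B(a)$.

(iii) Let $b'=b_a(P')$. Apply (i) to $P$ with $W=b'$ and to $P'$ with $W=b$, and add. By \eqref{eq:quad}, $\rho(b,b')^2\le\rho(b,b')\,\E\rho(P,P')$.

(iv) We use the stability argument of Bousquet and Elisseeff \cite{BE}. Replace the first sample $P_1$ by a fresh one $P_0$. By (iii), the new maximizer $\widehat W'$ is within $2\sqrt\Delta/l$ of $\widehat W$. Hence
\[ \E\langle\widehat W,P_1\rangle=\E\langle\widehat W',P_0\rangle\le\E\langle\widehat W,P_0\rangle+2\Delta/l. \]
So $\E J_a(\widehat W)+2\Delta/l$ is at least the expected empirical maximum. Testing with $W=b$ shows that this is at least $m_a(P)$. The second claim now follows from (i).
\end{proof}

\section{Random Variables of Moderate Doubling}

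The following result is due to Cohen and Zakharov \cite{CZ} when $p=2$. We give a proof for all $p$, combining a tree of conditional variables like Ar\i kan's \cite{Ar} with the $p\times p$ array of \cite{GGMT2}. Here $Z$ takes values in an $\F_p$-vector space, and $Z'$ is an independent copy of $Z$.

\begin{proposition}\label{prop:moderate}
Let $0<\gamma\le1$. If $\HH(Z-Z')\le(2-\gamma)\HH(Z)$, then there is a subspace $U$ with $\dim U\ll_{p,\gamma}\HH(Z)$ and $\HH(Z\mid Z\bmod U)\ge\gamma\HH(Z)/4$.
\end{proposition}

We build $U$ in boundedly many steps, each supplied by a lemma.

\begin{lemma}\label{lem:step}
There are $N$ and $c>0$, depending only on $p$ and $\gamma$, with the following property. If $\HH(Z\mid Z-Z')\ge\gamma\HH(Z)>0$, then there are a subspace $V$ and a set $T$ of $\F_p$-linear forms in $N$ independent copies of $Z$ such that
\[ \dim V\le\HH(Z)/c\quad\text{and}\quad\HH(T\bmod V)\le\HH(T)-c\HH(Z). \]
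\end{lemma}

\begin{proof}
A \emph{source} $(X\mid Y)$ is a random vector $X$ with side information $Y$. Its entropy is $H=\HH(X\mid Y)$. Taking independent copies $(X_i,Y_i)$ for $i\in\F_p$, define its \emph{mass} to be
\[ s=\HH\Bigl((X_i)_i\Bigm|\sum_iX_i,\ (Y_i)_i\Bigr)\le pH. \]
Extend $\ell_0=\sum X_i$ and $\ell_1=\sum iX_i$ to a basis $\ell_0,\dots,\ell_{p-1}$ of the linear forms in the $X_i$. The $a$th \emph{child} of the source is $(\ell_a\mid\ell_0,\dots,\ell_{a-1},(Y_i)_i)$. Write $H_a,s_a$ for its entropy and mass, and $H_{ab},s_{ab}$ for those of its $b$th child. By the chain rule, $\sum H_{ab}=p^2H$.

Take a $p\times p$ array of independent copies $(X_{ij},Y_{ij})$. All entropies involving the array are conditioned on the $Y_{ij}$. Let $R=(R_i)$ be the row sums, $C=(C_j)$ the column sums, and $S$ the total, and let $\ell_a^j$ be $\ell_a$ evaluated on column $j$. Then
\[ ps=\HH((X_{ij})\mid R)=\sum_a\HH\bigl((\ell_a^j)_j\bigm|R,\ (\ell_b^j)_{b<a,\,j}\bigr). \]
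Since $R$ determines $\sum_j\ell_a^j$, the $a$th term is at most $s_a$. The term with $a=0$ equals $s_0-\II(C;R\mid S)$. The same argument for each child gives $ps_a\le\sum_bs_{ab}$. With $r=s/H$, we conclude that
\begin{equation}\label{eq:sumrule}
\sum_{a,b}(s_{ab}-rH_{ab})\ge p\,\II(C;R\mid S).
\end{equation}

Start from $X=Z-Z'$, with no side information. Conditioning on all but two copies of $Z$ gives $s\ge\HH(Z\mid Z-Z')$, so $r\ge\gamma/2$. Fix a small $\eps>0$. Whenever a grandchild has $s_{ab}>rH_{ab}+\eps H$, replace the source by that grandchild. This multiplies $H$ by a factor between $\eps/p$ and $p^2$, and raises $r$ by at least $\eps/p^2$. Since $r\le p$, the process stops within $p^3/\eps$ steps. The final source consists of linear forms in boundedly many copies of $Z$, and has $H\asymp_{p,\eps}\HH(Z)$. By \eqref{eq:sumrule}, it satisfies
\begin{equation}\label{eq:terminal}
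\II(C;R\mid S)\le p\eps H\quad\text{and}\quad s_{01}\ge rH_{01}-p^2\eps H.
\end{equation}

The grandchild with index $01$ is $(\Phi\mid S)$, where $\Phi=\sum jC_j$. Let $f(m)$ be the conditional entropy of a sum of $m$ copies of $X$. By Theorem \ref{thm:kv}, $f$ is concave. With $u=f(p)-f(p-1)$, we get $s=pf(1)-f(p)\le(p-1)(f(1)-u)$, and therefore
\begin{equation}\label{eq:H01}
H_{01}\ge\HH(C_1\mid C_0+C_1)=2f(p)-f(2p)\ge f(p)-pu\ge f(1)-u\ge rH/p.
\end{equation}

Let $\Psi=\sum iR_i$, so that $\Phi+\Psi=\sum(i+j)X_{ij}$. Permuting the array shows that $\Phi$, $\Psi$ and $\Phi+\Psi$ have equal entropies given $S$. Hence
\[ \II(\Phi;\Phi+\Psi\mid S)=\II(\Phi;\Psi\mid S)\le p\eps H. \]
Put $W=(S,\Phi+\Psi,(Y_{ij}))$. Theorems \ref{thm:bsg} and \ref{thm:pfr} give subspaces $U_W$, depending on the value of $W$, with
\[ \HH(\Phi\bmod U_W\mid W)\ll_p\eps H\quad\text{and}\quad\E\dim U_W\ll_pH. \]
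Adding $\Phi+\Psi$ to the side information lowers the mass by at most $p\,\II(\Phi;\Phi+\Psi\mid S)$. By \eqref{eq:terminal} and \eqref{eq:H01}, the mass of $(\Phi\mid W)$ is therefore at least $(\gamma^2/4p-2p^2\eps)H$.

Take independent copies $(\Phi_i,W_i)$ for $1\le i\le p$, and let $V=U_{W_2}+\dots+U_{W_p}$. Given all the $W_i$, the class $\Phi_1\bmod V$ is determined by $\sum\Phi_i$ and the classes $\Phi_i\bmod U_{W_i}$ with $i\ge2$. So the same mass is at most
\[ p\,\HH\Bigl(\Phi_1\Bigm|\sum_i\Phi_i,\ (W_i)_i\Bigr)\le p\,\HH(\Phi_1\mid\Phi_1\bmod V,\ W_1,\ V)+O_p(\eps H). \]
Choose $\eps$ small in terms of $p$ and $\gamma$. Then the last entropy is $\gg_{p,\gamma}H$. Moreover $V$ is independent of $(\Phi_1,W_1)$, and both $\E\dim V$ and $\HH(\Phi\mid W)$ are $O_p(H)$. By Markov's inequality we can fix a value of $V$ with $\dim V\ll_{p,\gamma}H$ and $\HH(\Phi\mid\Phi\bmod V,W)\gg_{p,\gamma}H$. For $T=(\Phi,W)$ we have
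\[ \HH(T\bmod V)\le\HH(\Phi\bmod V,W)=\HH(T)-\HH(\Phi\mid\Phi\bmod V,W).\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moderate}]
Start with $U=0$. As long as $\HH(Z\mid Z\bmod U)<\gamma\HH(Z)/4$, the variable $\bar Z=Z\bmod U$ has
\[ \HH(\bar Z\mid\bar Z-\bar Z')=2\HH(\bar Z)-\HH(\bar Z-\bar Z')\ge\gamma\HH(Z)/2. \]
Apply Lemma \ref{lem:step} to $\bar Z$, with $\gamma/2$ in place of $\gamma$, and replace $U$ by the preimage of $V$. Consider the sum of $\HH(T\bmod U)$ over all sets $T$ of linear forms in $N$ copies of $Z$. It starts at $O_{p,\gamma}(\HH(Z))$ and falls by at least $c\HH(Z)/2$ at each step, so there are $O_{p,\gamma}(1)$ steps.
\end{proof}

\section{Dense Pieces of Subspaces}

We now begin the proof of Theorem \ref{thm:structure}. We may assume that $\eta\le1/100$, and it suffices to obtain $|K|\le n^{1+9\eta}$. If half of the lines are horizontal or vertical we are done, and otherwise we discard those lines. Each remaining line is the graph of an invertible affine map $g$, whose slope we denote by $\lambda_g$.

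In Sections 5--7, $M$ is a sufficiently large constant. Implied constants may depend on $p$ and $\eta$, but never on $M$. Put
\[ D=\log n,\qquad\kappa=\log(1/\alpha),\qquad h=MD^{2/3}\kappa^{1/3},\qquad\sigma=D/h. \]
We assume that \emph{every parallel or star family in $L$ has fewer than $p^{-h}|L|$ lines}, and we look for a $K$-family with at least $p^{-h}|L|$ lines. Some grid point lies on at least $|L|/n^2$ lines, so $\sigma>1/2$. We shall often use the relations
\begin{equation}\label{eq:kappa}
1\ll\kappa=\frac{h}{M^3\sigma^2}.
\end{equation}

\begin{proposition}\label{prop:region}
Fix $0<\eps_0\le1/2$, depending only on $\eta$. Let $A'\subseteq A$, and suppose that $gx\in A$ for at least $\alpha n|L|/4$ pairs $(x,g)\in A'\times L$. Then there are a subspace $U$ and a set $R\subseteq A'$ with
\[ h\ll\dim U\le2D\quad\text{and}\quad\log(n/|R|)\ll\kappa(\dim U/h)^{4/3}, \]
such that each coset of $U$ meeting $R$ contains at least $|U|^{1-\eps_0}$ points of $R$.
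\end{proposition}

We call such a set $R$ a \emph{region}. To find one we study the sets of popular differences
\[ S_t=\{z\in F:|A'\cap(A'-z)|\ge p^{-t}n\}, \]
which satisfy $\log|S_t|\le D+t$. First we use conjugation to produce parallel lines, much as the commutator graph does in \cite{El,ABCP}.

\begin{lemma}\label{lem:translations}
There is $t_0\ll\kappa$ with $\log|S_{t_0}|\ge h/2$.
\end{lemma}

\begin{proof}
Let $\beta=\alpha/4$. By Cauchy--Schwarz, at least $\beta^2n|L|^2$ triples $(x,f,g)\in A'\times L^2$ have $fx\in gA'$. A second application gives at least $\beta^4n|L|^3$ quadruples $(x,f,f',g)$ with $fx,f'x\in gA'$. At most $p^{-h}n|L|^3$ of them have $\lambda_f=\lambda_{f'}$, which is less than half by \eqref{eq:kappa}. So we can fix $f,f'$ of different slopes that occur with at least $\beta^4n|L|/2$ pairs $(x,g)$.

The map $f'f^{-1}$ has slope $\mu\ne1$ and a fixed point $z$. Its conjugates are
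\[ \phi_g(u)=g^{-1}f'f^{-1}g(u)=\mu u+(1-\mu)g^{-1}(z). \]
Taking $u=g^{-1}fx$ gives $\beta^4n|L|/2$ pairs $(u,g)$ with $u,\phi_g(u)\in A'$. By Cauchy--Schwarz again, at least $\beta^8|L|^2/8$ pairs $(g,g')$ have $\phi_g(u),\phi_{g'}(u)\in A'$ for at least $\beta^8n/8$ values of $u$. For these pairs,
\[ (1-\mu)\bigl(g'^{-1}(z)-g^{-1}(z)\bigr)\in S_{t_0},\qquad\text{where } p^{-t_0}=\beta^8/8. \]
This element and $g$ together determine a point of $g'$, so each element arises from at most $p^{-h}|L|^2$ pairs. Hence $\log|S_{t_0}|\ge h-t_0\ge h/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:region}]
Let $\eps\le1/100$ be small in terms of $p$ and $\eps_0$. Define $t_{m+1}=2t_m+\log(2/\eps)$, so that $t_m\ll2^m\kappa$. For an additive subgroup $G$ of $F$, let
\[ f_G(m)=\log\max_y|S_{t_m}\cap(y+G)|. \]
We claim that there is a variable $Z$, uniform on a subset of $S_{t_m}$, with
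\begin{equation}\label{eq:drc}
f_G(m)-t_m-1\le\HH(Z)\le f_G(m),\qquad\HH(Z-Z')\le f_G(m+1)+2\eps\HH(Z)+1.
\end{equation}
This is dependent random choice. Let $B=S_{t_m}\cap(y+G)$ attain the maximum, choose $x\in A$ uniformly, and let $B_x=\{z\in B:x+z\in A'\}$. Then $\E|B_x|\ge p^{-t_m}|B|$. Call a pair in $B$ bad if its difference is outside $S_{t_{m+1}}$. A bad pair lies in $B_x$ with probability at most $\eps p^{-2t_m}/2$, so
\[ \E\bigl(|B_x|^2-\eps^{-1}\#\{\text{bad pairs in }B_x\}\bigr)\ge p^{-2t_m}|B|^2/2. \]
Taking $Z$ uniform on a set $B_x$ that attains this bound proves \eqref{eq:drc}.

First take $G=F$, and let $m$ be the first index with $f_F(m+1)\le2^{3/4}f_F(m)$. For $i\le m$, Lemma \ref{lem:translations} gives $2^{3i/4}h/2\le f_F(i)\le D+t_i$. By \eqref{eq:kappa}, this fails at the first $i$ with $2^{3i/4}>4\sigma$, since $t_i\le D$ there. So $m$ exists, and $\varphi=f_F(m)$ satisfies
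\[ h/2\le\varphi\le2D\quad\text{and}\quad t_m\ll\kappa(\varphi/h)^{4/3}\ll\varphi/M^3. \]
Now \eqref{eq:drc} gives $\HH(Z)\ge0.99\varphi$ and $\HH(Z-Z')\le1.8\HH(Z)$. Proposition \ref{prop:moderate} provides a subspace $G$ with $\dim G\ll\varphi$ and $f_G(m)\ge\varphi/21$.

Since $f_G\le\dim G$, there is $m'$ with $m\le m'\le m+O(1)$ and $f_G(m'+1)\le(1+\eps)f_G(m')$. Put $t=t_{m'}\ll t_m$. This time \eqref{eq:drc} gives $Z$ with $\HH(Z)\asymp\varphi$ and $d[Z;Z]\le4\eps\HH(Z)$. By Theorem \ref{thm:pfr}, there is a subspace $U$ with $\dim U\asymp\varphi$, one of whose cosets contains a set $B\subseteq S_t$ of size at least $|U|^{1-\eps_0/2}$.

At least $p^{-t}n|B|$ pairs $(x,z)\in A'\times B$ have $x+z\in A'$. For at least half of them, $x+B$ contains at least $p^{-t}|B|/2\ge|U|^{1-\eps_0}$ points of $A'$. Each sum $x+z$ arises at most $|B|$ times. So the cosets of $U$ that contain at least $|U|^{1-\eps_0}$ points of $A'$ cover at least $p^{-t}n/2$ points of $A'$, and we let $R$ be the set of these points. Finally, $|U|^{1-\eps_0}\le n$ gives $\dim U\le2D$.
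\end{proof}

\section{Constructing an Almost Equivariant Family of Flags}

The \emph{incidence graph} is the bipartite multigraph on a left and a right copy of $A$ that has an edge labelled $g$ from $x$ to $gx$ whenever $g\in L$ and $x,gx\in A$.

\begin{proposition}\label{prop:field}
There are a number $j$ with $1\ll j\ll\sigma$, a subgraph $\Gamma$ of the incidence graph with minimum degree at least $\alpha|L|/16$, and a flag $P(v)$ for each vertex of $\Gamma$, such that:
\begin{enumerate}
\item[(i)] each $P(v)$ has weights at most $1$, and $\|P(v)\|^2\le(1+\eta)D$;
\item[(ii)] each edge of $\Gamma$ satisfies $\rho(\lambda_gP(x),P(gx))^2\ll D/(M^2\sigma^2j^{2/3})$;
\item[(iii)] for some subspace $U$ with $\dim U\ge jh$, at least $np^{-O(\kappa j^{4/3})}$ left vertices $x$ of $\Gamma$ satisfy $\langle U,P(x)\rangle\ge(1-\eta)\dim U$.
\end{enumerate}
\end{proposition}

The proof occupies this section. Put $\zeta=\eta^2/100$ and $\eps_0=\zeta^2$.

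\subsection{Covering by Regions}

Repeatedly delete vertices of degree less than $\alpha|L|/4$. The resulting graph $\Gamma_0$ has at least $\alpha n|L|/2$ edges. Let $\pi$ be the distribution of the left endpoint of a uniform edge, so that $\pi(x)\le2/\alpha n$. Proposition \ref{prop:region} applies to any set of $\pi$-measure at least $1/2$. We can therefore find disjoint regions of total measure at least $1/2$.

Sort the regions dyadically by the dimensions of their subspaces. Since $\sum2^{-m/3}$ converges, there is $d=jh$, with $1\ll j\le2\sigma$, such that the regions with $d\le\dim U<2d$ have total measure $w\gg j^{-1/3}$. We use only these regions from now on. Put
\[ t=\kappa j^{4/3}\quad\text{and}\quad k=\lceil M^2\sigma^2j\rceil. \]
There are $p^{O(t)}$ regions, and \eqref{eq:kappa} gives $t+k\kappa\ll d/M$.

Let $X$ have distribution $\pi$ conditioned on the union of the regions. Let $R$ be its region and $U$ the corresponding subspace. Independently choose $l$ uniformly from $\{2,4,\dots,2k\}$, and run $l$ steps of the simple random walk on $\Gamma_0$ from $X$, ending at $X^*$. Let $\omega$ be the sequence of labels. Then $X^*$ is the image of $X$ under an affine map determined by $\omega$. Denote the slope of this map by $\lambda_\omega$, and put $\xi=(R,\omega)$ and $U_\xi=\lambda_\omega U$.

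The minimum degree gives $\II(X;\omega)\le2k\log(4/\alpha)$. Also $\HH(R)\ll t$ and $\HH(X)\ge\log(\alpha wn/2)\ge D-O(t)$. Hence $\HH(X^*\mid\xi)=\HH(X\mid\xi)\ge D-O(d/M)$, and so $\II(X^*;\xi)\ll d/M$. A region meets at most $n/|U|^{1-\eps_0}$ cosets of its subspace, so $\HH(X^*\bmod U_\xi\mid\xi)\le D-(1-\eps_0)\E\dim U$. It follows that
\begin{equation}\label{eq:gain}
\HH(X^*\mid\xi,\ X^*\bmod U_\xi)-\II(X^*;\xi)\ge\E\dim U-3\eps_0d.
\end{equation}

\subsection{Confining the Transported Subspaces}

Define a Markov chain $X_0,\xi_1,X_1,\xi_2,\dots$ as follows. Let $X_0$ be distributed as $X^*$. Draw $\xi_i$ from the law of $\xi$ given $X^*=X_{i-1}$. Then draw $X_i$ from the law of $X^*$ given $\xi=\xi_i$ and $X^*\in X_{i-1}+U_{\xi_i}$. Both $(X_{i-1},\xi_i)$ and $(X_i,\xi_i)$ are distributed as $(X^*,\xi)$. Put $V_i=U_{\xi_1}+\dots+U_{\xi_i}$ and $N=\lceil D/\zeta d\rceil\le2D/\zeta d$.

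By the chain rule, the bound $\HH(\xi_1,\dots,\xi_N\mid X_0)\le N\HH(\xi)$, and \eqref{eq:gain},
\[ \HH(X_1,\dots,X_N\mid X_0,\xi_1,\dots,\xi_N)\ge N(\E\dim U-3\eps_0d). \]
If $X_N$ is also given, the increments $X_i-X_{i-1}$ lie in one coset of the kernel of the addition map $\bigoplus U_{\xi_i}\to V_N$. So the same entropy is at most $D+N\E\dim U-\E\dim V_N$. Comparing the two bounds,
\[ \E\dim V_N\le D+3\eps_0dN\le(1+6\zeta)D. \]
In particular, some $i\le N$ has
\[ \E\bigl(\dim U_{\xi_i}-\dim(U_{\xi_i}\cap V_{i-1})\bigr)=\E(\dim V_i-\dim V_{i-1})\le2\zeta d. \]
Let $P_0(x)$ be the barycenter of $V_{i-1}$ given $X_{i-1}=x$, or $0$ if that event has probability zero. Then $\|P_0(x)\|^2\le2dN\ll D$ for all $x$. Since $V_{i-1}$ and $\xi_i$ are independent given $X_{i-1}$, Lemma \ref{lem:bar} gives
\begin{equation}\label{eq:confine}
\E\|P_0(X^*)\|^2\le(1+6\zeta)D,\qquad\E\bigl(\dim U-\langle\lambda_\omega U,P_0(X^*)\rangle\bigr)\le2\zeta d.
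\end{equation}

\subsection{Averaging Along the Walk}

For $r\ge1$, let $P_r(v)$ be the barycenter of $\lambda^{-1}P_{r-1}(v')$, where $v\to v'$ is one step of the walk and $\lambda=\lambda_g^{\pm1}$ is the slope of that step. Thus $P_r$ is defined on the left for even $r$, and on the right for odd $r$. Let $e_r$ be the average of $\rho(\lambda P_r(v),P_{r-1}(v'))^2$ over the edges of $\Gamma_0$. By Lemma \ref{lem:bar}(ii), $e_r$ is the difference between the degree-weighted averages of $\|P_{r-1}\|^2$ and $\|P_r\|^2$. Hence $\sum_re_r\ll D$.

Applying Lemma \ref{lem:bar}(i) and (ii) at each step of the walk turns \eqref{eq:confine} into
\[ \E\|P_l(X)\|^2\le(1+6\zeta)D,\qquad\E\bigl(\dim U-\langle U,P_l(X)\rangle\bigr)\le2\zeta d. \]
Both random variables are nonnegative. By Markov's inequality, with probability at least $\eta/4$ we have
\begin{equation}\label{eq:good}
\|P_l(X)\|^2\le(1+\eta)D\quad\text{and}\quad\langle U,P_l(X)\rangle\ge(1-\eta)\dim U.
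\end{equation}
So at least $\eta k/8$ values of $l$ give \eqref{eq:good} conditional probability at least $\eta/8$. Fix one of them with $e_l\ll D/k$. Call the vertices satisfying \eqref{eq:good} \emph{good}; they have $\pi$-measure at least $\eta w/8$.

Let $P=P_l$ on the left and $P=P_{l-1}$ on the right. Wherever $\|P(v)\|^2>(1+\eta)D$, scale the weights down to give equality. This leaves the good vertices unchanged. In a common basis it is projection onto a Euclidean ball, so it increases no distances. We now have (i).

To obtain (ii), delete the edges with $\rho(\lambda_gP(x),P(gx))^2>100e_l/\eta w$, which are at most a proportion $\eta w/100$ of all edges. Then repeatedly delete any vertex that has less than a quarter of its degree in $\Gamma_0$. Suppose that $E$ edges were deleted at first, and that the deleted vertices have total degree $\Sigma$ in $\Gamma_0$. At most $\Sigma/4$ edges disappear with the vertices. Each deleted vertex had already lost three quarters of its edges, so $\frac34\Sigma\le2E+\frac14\Sigma$, that is, $\Sigma\le4E$.

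The surviving good vertices therefore have measure at least $\eta w/8-\eta w/25$, and there are $\gg\alpha wn$ of them. One region contains $np^{-O(t)}$ of these vertices. This gives (iii) and completes the proof of Proposition \ref{prop:field}. \qed

\section{Proof of Theorem 2}

For each line $g$ we shall average $P(x)$ over the edges labelled $g$. As in the method of Croot and Sisask \cite{CS}, a few samples approximate this average, and many lines share the same samples. The average could be zero, however, and the vertices in Proposition \ref{prop:field}(iii) are too sparse to sample from directly. We therefore choose the distribution of $x$ by an extremal condition.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Take $j$, $\Gamma$ and $P$ from Proposition \ref{prop:field}. Put
\[ a=1-2\eta\quad\text{and}\quad\theta=M^2\sigma^2j^{-1/3},\qquad\text{so that}\quad\theta\kappa=\frac{h}{Mj^{1/3}}. \]
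For a random vertex $X$ on one side of $\Gamma$, write $m(X)=m_a(P(X))$, and write $m(X\mid Z)$ for the average of $m(X\mid Z=z)$ over $z$. Note that $0\le m(X)\le D$. Among all distributions on either side, choose $X$ to maximize
\[ m(X)+\theta(\HH(X)-D). \]
Test this with the uniform distribution on the vertices in Proposition \ref{prop:field}(iii), and with the flag that gives $U$ weight $\eta$. The maximum is at least $\eta^2jh/2-O(jh/M)$, so $m(X)\gg jh$.

By inverting the lines if necessary, we may assume that $X$ is on the left. Let $g$ be the label of a uniform edge of $\Gamma$ at $X$, and let $Y=gX$. The minimum degree gives $\HH(g\mid X)\ge\log|L|-O(\kappa)$, so $\II(g;X)\ll\kappa$. By maximality, for $X'=X$ or $X'=Y$ and any random variable $Z$,
\begin{equation}\label{eq:max}
m(X'\mid Z)+\theta\HH(X'\mid Z)\le m(X)+\theta\HH(X).
\end{equation}
Let $B_g$ and $B_g'$ be the barycenters of $P(X)$ and $P(Y)$ given $g$.

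\smallskip
\emph{Step 1: $B_g$ is usually large.} Let $W=b_a(P(X))$, and let $W_g$ be the corresponding maximizer given $g$. Lemma \ref{lem:bar}(i) and \eqref{eq:max} give
\[ \tfrac12\E\rho(W,W_g)^2\le m(X\mid g)-m(X)\le\theta\,\II(g;X)\ll\|W\|^2/M. \]
So $\|W_g\|\ge\|W\|/2$ with probability at least $9/10$. In that event, Lemma \ref{lem:bar}(i) and (ii) give
\begin{equation}\label{eq:large}
\dim B_g(a)\ge\|W_g\|^2\ge m(X)/2\gg h.
\end{equation}

\smallskip
\emph{Step 2: samples reveal little about $g$.} Test $P(Y)$ against $\lambda_gW_g$. By Proposition \ref{prop:field}(ii) and Lemma \ref{lem:cat},
\[ m(Y\mid g)\ge m(X\mid g)-O\Bigl(\frac{D}{M\sigma j^{1/3}}\Bigr)\ge m(X)-O(\theta\kappa). \]
Given $g$, draw samples $X_1,X_2,\dots$ of $X$ and $Y_1,Y_2,\dots$ of $Y$, independently of each other and of $(X,Y)$. The empirical maximizer in Lemma \ref{lem:bar}(iv) is a function of the samples, so
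\[ m(Y\mid Y_1,\dots,Y_l)\ge m(X)-O\Bigl(\theta\kappa+\frac D{l+1}\Bigr). \]
This also holds for $l=0$, since $m(X)\le D$. Now use \eqref{eq:max} and $\HH(Y\mid g)=\HH(X\mid g)\ge\HH(X)-O(\kappa)$ to obtain
\[ \II(g;Y_{l+1}\mid Y_1,\dots,Y_l)=\HH(Y\mid Y_1,\dots,Y_l)-\HH(Y\mid g)\ll\kappa+\frac{D}{\theta(l+1)}. \]
Let $N=\lceil M\sigma^2\rceil$ and $Z=(X_1,\dots,X_N,Y_1,\dots,Y_N)$. Each $X_l$ contributes at most $\II(g;X)$ to $\II(g;Z)$. Since $j\ll\sigma$, we conclude that
\begin{equation}\label{eq:info}
\II(g;Z)\ll N\kappa+\frac D\theta\log2N\ll\frac h{M^2}+\frac{h\log2N}{M^2\sigma^{2/3}}\ll\frac hM.
\end{equation}

\smallskip
\emph{Step 3: many slopes almost preserve one flag.} Let $\widehat B$ and $\widehat B'$ be the empirical barycenters of the $P(X_l)$ and of the $P(Y_l)$. They are functions of $Z$. By Lemma \ref{lem:bar}(iv), their mean square distances from $B_g$ and $B_g'$ are $O(D/N)$. By Lemma \ref{lem:bar}(iii) and Proposition \ref{prop:field}(ii), we also have $\rho(\lambda_gB_g,B_g')^2\ll D/N$. So with probability at least $1/2$, the pair $(g,Z)$ satisfies \eqref{eq:large} and
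\begin{equation}\label{eq:close}
\rho(B_g,\widehat B)+\rho(\lambda_gB_g,\widehat B')\ll\sqrt{D/N}.
\end{equation}
Fix the value of $Z$ for which the set $L'$ of such lines $g$ is largest. Then
\[ \HH(g\mid Z)\le1+\tfrac12\log|L'|+\tfrac12\log|L|, \]
so \eqref{eq:info} gives $|L'|\ge p^{-O(h/M)}|L|$. Fix $g_0\in L'$, and put $B=B_{g_0}$ and $\mu_g=\lambda_g/\lambda_{g_0}$. By \eqref{eq:close} and the triangle inequality, $\rho(\mu_gB,B)\ll\sqrt{D/N}$ for every $g\in L'$.

\smallskip
\emph{Step 4: passing to a subspace.} For $s\ge a-\eta$ we have $\dim B(s)\le\|B\|^2/s^2\le(1+8\eta)D$. Let $\beta_i$ and $\beta_i'$ be the weights of $B$ and $\mu_gB$ in a common basis. By Cauchy--Schwarz,
\[ \int_{a-\eta}^a\dim\frac{B(s)+\mu_gB(s)}{B(s)}\,ds\le\sum_{\beta_i'\ge a-\eta}|\beta_i'-\beta_i|\ll\sqrt D\sqrt{D/N}\ll\frac h{\sqrt M}. \]
Hence there are $s\in[a-\eta,a]$ and an integer $q\ge2$, with $\log q\ll h/\sqrt M$, such that
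\[ |B(s)+\mu_gB(s)|\le q|B(s)| \]
for at least half of the lines $g\in L'$. These lines have at least $p^{h/2}$ distinct slopes, because parallel families have fewer than $p^{-h}|L|$ members. Also $\dim B(s)\gg h$ by \eqref{eq:large}. So Lemma \ref{lem:field} applies when $M$ is large. It places the corresponding ratios $\mu_g$ in a subfield $K$ with
\[ |K|\le q^{14}n^{1+8\eta}\le n^{1+9\eta}. \]
We have found a $K$-family with at least $|L'|/2\ge p^{-h}|L|$ lines.
\end{proof}

\section{Theorem 2 Implies Theorem 1}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:structure} with $\alpha=n^{-\delta}$, which is at most $1/2$ for large $n$. Then $Q=n^{O(\delta^{1/3})}\le n^{\eps/2}$ if $c$ is small. We obtain a parallel family, a star family or a $K$-family with at least $n^{\eps/2}\ge3$ lines. In the last case $|K|\le n^{1+\eta}$, so the hypothesis gives $|K|<n^{\eps/2}$, and two lines of the family have the same slope.
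\end{proof}

\section{Proof of Theorem 3}

As in Murphy's examples \cite{Mu}, the grid comes from an almost invariant set for a group of affine maps. Curves with many points play the part that number fields of small discriminant play in \cite{BSSZ}. The tent function below is the usual test function for the return probability on a lamplighter group.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Constants here depend only on $p$. By Theorem \ref{thm:serre}, take a curve of large genus $\gamma$ with rational points $P_0,\dots,P_r$, where $r\gg\gamma$. Let $\Omega$ be the lattice of $v\in\Z^r$ for which $\sum v_i(P_i-P_0)$ is the divisor of a function $u_v$. Since $\Omega$ is free, we may arrange that $u_{v+v'}=u_vu_{v'}$. The index of $\Omega$ is at most the class number, which is at most $(1+\sqrt p)^{2\gamma}$ by Weil's theorem. By pigeonholing, $\Omega$ contains a set $S$ of $2^r$ vectors with entries $O(1)$.

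Let $T$ be a large integer, and put $f(v)=\prod_i\max(T-|v_i|,0)$ for $v\in\Z^r$. In one coordinate, a bounded shift changes the tent function by a relative amount $O(1/T)$ in $\ell^2$. So for all $s\in S$,
\[ \sum_vf(v)f(v+s)\ge\beta\sum_vf(v)^2,\qquad\text{where }\beta=\exp(-O(r/T^2)). \]
By Cauchy--Schwarz, $\sum_v\min(f(v),f(v+s))^2\ge\frac12\beta^2\sum_vf(v)^2$. Decompose $f^2$ into level sets, and split these by cosets of $\Omega$. One nonempty piece $G$ has $|G\cap(G-s)|\ge\frac12\beta^2|G|$ on average over $s\in S$. With $\alpha=\beta^2/4$, at least $\alpha2^r$ vectors $s\in S$ therefore satisfy $|G\cap(G-s)|\ge\alpha|G|$. Translate $G$ into $\Omega\cap[-2T,2T]^r$.

Write $\mathcal L(\cdot)$ for Riemann--Roch spaces. With $E=P_1+\dots+P_r$ and $m=4Tr+3r+\gamma$, put
\[ \Pi=1+\mathcal L(mP_0-E),\qquad A=\bigcup_{v\in G}u_v\Pi,\qquad B=\mathcal L\bigl((m-2Tr)P_0-(2T+1)E\bigr). \]
The union is disjoint, since elements of $u_v\Pi$ have order $v_i$ at $P_i$. By Riemann--Roch, $n=|A|$ satisfies $\log n\asymp Tr$, and $|B|>4^r$. Also $B\subseteq u_v\mathcal L(mP_0-E)$ for every $v\in G$. So for $b\in B$, the map $x\mapsto u_sx+b$ carries $u_v\Pi$ onto $u_{v+s}\Pi$ whenever $v,v+s\in G$.

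We thus have $\alpha2^r$ distinct slopes $u_s$, each of which gives an $\alpha n$-rich line with any intercept in $B$. Choose the intercepts one at a time, avoiding the fewer than $4^r$ intersection points of earlier lines. The resulting lines are in general position, and there are at least $(3/2)^r$ of them when $T$ and $r$ are large.

For fixed $T$ and $r\to\infty$, the number of lines is at least $n^{c_0/T}$ for a constant $c_0>0$, while $\alpha\ge n^{-O(1/T^3)}$. Taking $T=\lfloor c_0/\eps\rfloor$ gives (i). Taking $T$ to be a large constant multiple of $\sqrt r$ gives $\alpha\ge1/5$ and $\log n\asymp r^{3/2}$, which is (ii).

Finally, the curve has places of every sufficiently large degree. Choose one of large prime degree $N$ that is not a zero or pole of any of the finitely many nonzero elements, differences and determinants involved. Reduction at this place carries the configuration to $\F_{p^N}$.
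\end{proof}

\section{Connections to Freiman's Theorem and Sums and Products}

Elekes \cite{El} asked for a Freiman-type theorem that covers all the rich lines by few parallel and star families. The covering argument in \cite[Section 9]{ABCP} now gives the following bound.

\begin{corollary}
In the setting of Theorem \ref{thm:structure}, suppose that $Q\ge2$ and that $F$ has no subfield of size between $Q$ and $n^{1+\eta}$. Then $L$ is a union of at most $Q^4$ parallel and star families.
\end{corollary}

\begin{proof}
Let $L'\subseteq L$ be a maximal subset in general position. The family that Theorem \ref{thm:structure} finds in $L'$ has at most $Q$ lines, so $|L'|\le Q^2$. By maximality, every line of $L$ has the direction of a line of $L'$ or passes through the intersection of two of them.
\end{proof}

Murphy \cite{Mu} used rich lines, in the manner of Elekes, to prove asymmetric sum-product estimates. In fixed characteristic, the same deduction gives a polynomial gain in the exponent.

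\begin{corollary}
For every prime $p$ and $0<\eta<1$ there is $c>0$ such that the following holds. Let $q=p^N$ with $N$ prime, let $0<\eps\le1$, and let $A,B\subseteq\F_q$ and $C\subseteq\F_q^*$ satisfy $|A|\le q^{1-\eta}$ and $|B|,|C|\ge|A|^\eps$. If $|A|$ is sufficiently large in terms of $p,\eta,\eps$, then
\[ \max(|A+B|,|AC|)\ge|A|^{1+c\eps^3}. \]
\end{corollary}

\begin{proof}
Otherwise $(A+B)\cup AC$ has size $n\le2|A|^{1+c\eps^3}$, and $n^{1+\eta/2}<q$ if $c$ is small. The $|B||C|$ lines $y=\lambda(x-b)$, with $b\in B$ and $\lambda\in C$, are $|A|$-rich in the corresponding grid. A parallel family, star family or $\F_p$-family contains at most a proportion $p|A|^{-\eps}$ of them. For small $c$ this contradicts Theorem \ref{thm:structure}, applied with $\eta/2$ and $\alpha=|A|^{-c\eps^3}/2$.
\end{proof}

\end{document}
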